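\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled]{algorithm2e}
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{{\rm tr}}
\newcommand{\spa}{{\rm span}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\col}{{\rm col}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Reachability and Fair Termination of Concurrent Quantum Programs in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Yu and Ying decided fair termination of a concurrent quantum program with $m$ processes and a $d$-dimensional state space in time $\Oh((m^m+d)d^{4.7454})$. We characterize fair termination by the composition factors of the reachable space and obtain a randomized algorithm running in time $\Oh(md^4)$, which is linear in the input size. A matching lower bound is proved. The same bounds hold for the reachable space and the uniformly repeatedly reachable space. We also decide fair termination without error in expected time $md^{4+o(1)}$, and deterministically in time $d^{4.5+o(1)}+md^{4+o(1)}$.
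\end{abstract}

\section{Introduction}

Yu and Ying~\cite{YY12} extended the probabilistic concurrent programs of Hart, Sharir and Pnueli~\cite{HSP83} to the quantum setting. In their model, $m$ processes act on a shared Hilbert space of dimension $d$, and each process is given by a $d^2\times d^2$ matrix. They studied two problems:
\begin{itemize}
\item \emph{Reachability}: compute the subspace spanned by the reachable states, and the subspace that can still be reached after arbitrarily many steps. Their algorithms take time $\Oh(d^{4.7454})$ and $\Oh(d^{4.7454}\log d)$, given the average of the $m$ matrices.
\item \emph{Fair termination}: decide whether every fair execution halts with certainty after finitely many steps. Their algorithm runs through all permutations of the processes and takes time $\Oh((m^m+d)d^{4.7454})$.
\end{itemize}
The exponent $4.7454$ stands for $2\omega$, where $\omega$ is the exponent of matrix multiplication. They asked whether these complexities can be improved.

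Later work has dealt with reachability probabilities~\cite{YFYY13}, with almost-sure termination under unrestricted schedulers~\cite{LYY14,FJX24}, and with temporal properties~\cite{Yu19}. Dai and Ying~\cite{DY24} compute the reachable space in time $\Oh(d^3)$ for a constant number of Kraus operators. Their search applies every Kraus operator to every new vector, so it takes time $\Oh(d^5)$ for a general super-operator. We know of no improvement to the bound for fair termination, other than through faster matrix multiplication.

The aim of this paper is to determine the complexity of these problems. Let $\mu(d)\geq d^4$ bound the cost of multiplying a $d^2\times d^2$ matrix by a $d^2\times d$ matrix. Our results for fair termination are as follows; the last column uses the bounds recalled in Sec.~\ref{Pre}.
\begin{center}
\begin{tabular}{l|l|l}
Algorithm & Time & Present value\\ \hline
deterministic~\cite{YY12} & $\Oh((m^m+d)d^{2\omega})$ & $(m^m+d)d^{4.5+o(1)}$\\
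deterministic (Theorem~\ref{det}) & $\Oh(d^{2\omega}\log d+m\mu(d))$ & $d^{4.5+o(1)}+md^{4+o(1)}$\\
zero error (Theorem~\ref{zero}) & $\Oh(m\mu(d))$ expected & $md^{4+o(1)}$\\
one-sided error (Theorem~\ref{main}) & $\Oh(md^4)$ & \\
lower bound (Theorem~\ref{low}) & $\Omega(md^4)$ &
\end{tabular}
\end{center}
The last three rows hold for the two reachability problems too. Two difficulties have to be overcome:
\begin{itemize}
\item A fair execution may call the processes in any order. We show that termination depends only on which processes annihilate which composition factors of the reachable space. One cyclic order is therefore enough. The resulting iteration is a linear-algebraic form of the Emerson--Lei algorithm for fair cycles~\cite{EL86}.
\item The iteration has $md$ steps, and a single application of a super-operator already costs $d^4$. We compress the input in one pass and then perform each step, including a full reachability computation, in time $\Oh(d^3)$.
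\end{itemize}
Several known ideas enter the second part. Random linear combinations were used to compute forward spaces of weighted automata by Kiefer et al.~\cite{KMO13}. Our doubling of word lengths is in the spirit of~\cite{KG85,FS13}. The compression adapts the sparse sketch of Cheung, Kwok and Lau~\cite{CKL13}, and its analysis is that of cuckoo hashing~\cite{PR04}.

Sec.~\ref{Pre} collects the tools and Sec.~\ref{Mod} recalls the model. Reachability is treated in Sec.~\ref{Rea}, and termination, which builds on it, in Sec.~\ref{Ter}. The lower bound is proved in Sec.~\ref{Low}, and Sec.~\ref{Con} states what remains open.

\section{Preliminaries and Notations}\label{Pre}

\subsection{Hilbert Spaces and Super-Operators}

Let $\hs=\mathbb{C}^d$. The column space of a matrix $Y$ is $\col(Y)$; for a positive semidefinite $\rho$ it is also written $\supp(\rho)$. If $V,V'$ are linear spaces of $d\times d$ matrices and $X$ is a subspace of $\hs$, then $VV'$ and $VX$ denote the spans of the corresponding products.

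A completely positive map has the form $\E(\rho)=\sum_l E_l\rho E_l^\dag$. Its \emph{Kraus space} is $L(\E)=\spa\{E_l\}$. Its matrix representation is $N=\sum_l E_l\otimes E_l^*$, where $*$ is entrywise conjugation, so that
$$N_{(i,i'),(j,j')}=\langle i|\E(\op{j}{j'})|i'\rangle .$$
Multiplication by $N$ applies $\E$ to a matrix written as a vector of length $d^2$. For each pair $(i',j')$, the $d\times d$ matrix with $(i,j)$ entry $N_{(i,i'),(j,j')}$ is called a \emph{slice} of $N$.

\begin{lem}\label{basic}
(1) $\supp(\E(\rho))=L(\E)\,\supp(\rho)$ for every positive semidefinite $\rho$.

(2) $L(\E+\F)=L(\E)+L(\F)$ and $L(\E\circ\F)=L(\E)L(\F)$.

(3) The $d^2$ slices of $N$ span $L(\E)$.
\end{lem}
\textit{Proof:} The support of a sum of positive semidefinite matrices is the sum of their supports. This gives (1). The slices are the columns of the Choi matrix $\sum_l {\rm vec}(E_l){\rm vec}(E_l)^\dag$, so it also gives (3). Part (2) is read off from the Kraus operators. \done

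\subsection{Matrix Algebras}

Let $\A$ be an algebra of $d\times d$ matrices containing $I$, and let $X$ be an $\A$-invariant subspace. A \emph{composition factor} of $X$ is an irreducible quotient $S=R'/R''$ of invariant subspaces $R''\subsetneq R'\subseteq X$. A space $V\subseteq\A$ \emph{annihilates} $S$ if $VS=0$, that is, $VR'\subseteq R''$. We use the following facts; see~\cite{La01} for the standard ones.
\begin{itemize}
\item Every composition factor is isomorphic to a factor of any given composition series (Jordan--H\"older). The algebra $\A$ induces all linear maps on it (Burnside).
\item The radical of $\A$ is $J=\{a\in\A:\tr(ab)=0\text{ for all }b\in\A\}$ (Dickson; see~\cite{FR85}). It satisfies $J^d=0$, and a module annihilated by $J$ is a direct sum of irreducible modules.
\item Every generating set of the algebra of all $n\times n$ matrices contains a generating subset with at most $2n-1$ elements (Blumenthal and First~\cite{BF25}).
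\end{itemize}

\subsection{Model of Computation}

As in~\cite{YY12}, time counts exact operations on complex numbers. Drawing a random integer costs one step. Bit complexity is treated in Corollary~\ref{bit}.

We fix $2<\omega<3$ such that $n\times n$ matrices can be multiplied in time $\Oh(n^\omega)$. Bases of column spaces and kernels can then be found in the same time~\cite{IMH82}. For our linear-time bounds, Strassen's value $\omega=\log_27$ is enough.

The numerical values in the introduction use two recent results: the infimum of the admissible $\omega$ is at most $9/4$~\cite{OA26}, and the exponent $\omega(1,\frac12,1)$ of rectangular multiplication equals $2$~\cite{Uz26,ABZ26}. The latter gives $\mu(d)=d^{4+o(1)}$. No proof below depends on these values, and the older bound of~\cite{LG12} gives $\mu(d)=\Oh(d^{4.1})$.

A \emph{random scalar} is a uniform element of $\{1,\dots,D\}$, where $D=200md^4$. A \emph{random combination} of matrices has fresh, independent random scalars as its coefficients. By the Schwartz--Zippel lemma~\cite{Sc80}, a nonzero polynomial of degree $e$ vanishes at independent random scalars with probability at most $e/D$.

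\section{A Model of Concurrent Quantum Programs}\label{Mod}

\begin{defn}[\cite{YY12}]
Let $K=\{1,\dots,m\}$. A concurrent quantum program is a pair $\mathcal{P}=(\{\E_k:k\in K\},\{M_0,M_1\})$, where each $\E_k$ is a trace-preserving completely positive map on $\hs$, and $M_0^\dag M_0+M_1^\dag M_1=I$.
\end{defn}
The measurement $\{M_0,M_1\}$ precedes each step, and outcome $0$ stops the program. A step of process $k$ therefore acts on the running part of the state as $\F_k(\rho)=\E_k(M_1\rho M_1^\dag)$. For a finite path $f=s_1\cdots s_n\in K^*$, put $\F_f=\F_{s_n}\circ\cdots\circ\F_{s_1}$.

The input to our algorithms is that of the termination algorithm in~\cite{YY12}: an initial density operator $\rho_0$ and the matrix representations $N_1,\dots,N_m$ of $\F_1,\dots,\F_m$. It has $md^4+d^2$ entries. We write
$$L_k=L(\F_k),\qquad L=L_1+\cdots+L_m,$$
and $\A$ for the algebra generated by $I$ and $L$.

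\subsection{Fairness}

\begin{defn}[\cite{YY12}]
An infinite path $s=s_1s_2\cdots$ is fair if every $k\in K$ occurs in it infinitely often. The program terminates for $s$ if $\F_{s[n]}(\rho_0)=0$ for some $n$, where $s[n]=s_1\cdots s_n$. It terminates fairly if it terminates for every fair path.
\end{defn}

\subsection{Running Example}

Take $d=m=2$, $\rho_0=M_1=\op00$ and $M_0=\op11$. Let $\E_1$ be the identity and $\E_2$ the bit flip. Then $L_1=\spa\{\op00\}$ and $L_2=\spa\{\op10\}$. The program does not terminate for the path $111\cdots$. It terminates fairly, because it stops as soon as process $2$ has acted.

\section{Reachability}\label{Rea}

\begin{defn}[\cite{YY12}]
The reachable space $\hs_R$ is the span of all $\supp(\F_f(\rho_0))$ with $f\in K^*$. The uniformly repeatedly reachable space is
$$\hs_{URR}=\bigcap_{n\geq0}\spa\bigcup_{|f|\geq n}\supp(\F_f(\rho_0)).$$
\end{defn}
By Lemma~\ref{basic}, $\hs_R=\A\,\supp(\rho_0)$ and $\hs_{URR}=\bigcap_nL^n\hs_R$. The spaces $L^n\hs_R$ decrease, and they are constant once two consecutive ones agree. Hence
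\begin{equation}\label{urr}
\hs_{URR}=L^d\hs_R=L\hs_{URR}.
\end{equation}
The next definition covers both spaces, and it will cover termination as well.

\begin{defn}
A system is a tuple $(V;V_1,\dots,V_m)$ of linear spaces of $d\times d$ matrices with $V_k\subseteq V$. Let $\A_V$ be the algebra generated by $I$ and $V$, and let $k(t)\in K$ be congruent to $t$ modulo $m$. The chain of the system is
$$X_0=\A_V\,\supp(\rho_0),\qquad X_t=\A_VV_{k(t)}X_{t-1}\quad(1\leq t\leq md).$$
\end{defn}
Each $X_t$ is $\A_V$-invariant, and so $X_0\supseteq X_1\supseteq\cdots$. Replacing $V$ and the $V_k$ by subspaces can only shrink the $X_t$. For a system $(V;V)$ we have $X_t=V^tX_0$. In particular, the chain of $(L;L)$ starts with $\hs_R$ and ends with $\hs_{URR}$.

We represent a subspace by a $d\times d$ matrix whose columns span it. A \emph{frame} is a tuple $U=(a_1,\dots,a_d)$ of $d\times d$ matrices. It \emph{maps $X$ onto $X'$} if there are $y_1,\dots,y_d\in X$ with $\spa\{a_1y_1,\dots,a_dy_d\}=X'$. We write $U\star Y$ for the matrix whose $i$th column is $a_iYc_i$, where $c_1,\dots,c_d$ are vectors of fresh random scalars. It is computed in time $\Oh(d^3)$.

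\begin{lem}\label{frame}
Let $X$ be a fixed subspace of $\hs$.

(1) Let $a(z)$ be a matrix whose entries are polynomials of degree at most $2$ in variables $z$, and let $V$ be the span of its values. A frame of $d$ independent random values of $a$ maps $X$ onto $VX$ with probability at least $1-2d/D$.

(2) Suppose a fixed frame $U$ lies in a space $V$ and maps $X$ onto $VX$. If $\col(Y)=X$, then $\col(U\star Y)=VX$ with probability at least $1-d/D$.
\end{lem}
\textit{Proof:} (1) We choose the $y_i$ one at a time. Suppose $a_1y_1,\dots,a_{i-1}y_{i-1}$ do not span $VX$. Take a linear form $\varphi$ that vanishes on them but not on $VX$, and take $y_i\in X$ with $\varphi Vy_i\neq0$. Then $\varphi a(z)y_i$ is a nonzero polynomial of degree at most $2$. So $a_iy_i$ enlarges the span, except with probability $2/D$.

(2) The columns of $U\star Y$ lie in $VX$, and they span it for some complex values of the $c_i$. So some minor of order $\dim VX$ is a nonzero polynomial in the $c_i$, of degree at most $d$. \done

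\begin{algorithm}
\caption{Computing the chain of a system}
\Input{$\rho_0$, and lists of matrices spanning $V,V_1,\dots,V_m$}
\Output{Matrices $Y_0,\dots,Y_{md}$}
\For{$k=1:m$}{$T_k\leftarrow$ $d$ random combinations of the list for $V_k$\;}
$U_0\leftarrow$ $d$ random combinations of $I$ and the list for $V$\;
$\ell\leftarrow\lceil\log_2d\rceil$\;
\For{$j=1:\ell$}{$U_j\leftarrow$ $d$ matrices, each a product of two random combinations of $U_{j-1}$\;}
$Y_0\leftarrow U_\ell\star\rho_0$\;
\For{$t=1:md$}{$Y_t\leftarrow U_\ell\star(T_{k(t)}\star Y_{t-1})$\;}
\Return $Y_0,\dots,Y_{md}$
\end{algorithm}

\begin{thm}\label{chain}
Algorithm 1 always gives $\col(Y_t)\subseteq X_t$ for all $t$. With probability at least $0.955$, equality holds for all $t$. Apart from forming $T_1,\dots,T_m$ and $U_0$, it runs in time $\Oh(md^4)$.
\end{thm}
\textit{Proof:} Put $W=\mathbb{C}I+V$. Then $T_k$ lies in $V_k$ and $U_j$ lies in $W^{2^j}\subseteq\A_V$, which gives the inclusions. For any subspace $X$, the spaces $W^nX$ increase until they become constant. They take at most $d$ different values, and $W^{2^\ell}X=\A_VX$.

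Let $\mathfrak{X}$ consist of all $W^nX$, where $n\geq0$ and $X$ is either $\supp(\rho_0)$ or one of the spaces $V_{k(t)}X_{t-1}$. This family does not depend on the random choices. It is closed under multiplication by $W$ and has at most $(md+1)d$ members.

Call $U_j$ \emph{good} if it maps every $X\in\mathfrak{X}$ onto $W^{2^j}X$. If $U_j$ is good, then $\spa(U_j)X=W^{2^j}X$ for all $X\in\mathfrak{X}$. Using this twice, we get
$$\spa(U_j)^2X=W^{2^{j+1}}X\qquad(X\in\mathfrak{X}).$$
The products from which $U_{j+1}$ is drawn span $\spa(U_j)^2$. By Lemma~\ref{frame}(1), $U_{j+1}$ is then good except with probability $2d|\mathfrak{X}|/D$. The same bound holds for $U_0$. Since $\ell+1\leq d$, the frame $U_\ell$ is good except with probability $4md^4/D$. Likewise, $T_{k(t)}$ maps $X_{t-1}$ onto $V_{k(t)}X_{t-1}$ for every $t$, except with probability $2md^2/D$.

Now fix frames with these properties. Each of the $2md+1$ operations $\star$ uses fresh scalars. By Lemma~\ref{frame}(2), if its argument spans the intended subspace, then so does its result, except with probability $d/D$. The total probability of failure is at most $9md^4/D=0.045$.

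Forming $U_j$ from $U_{j-1}$ takes one product of a $2d\times d$ matrix with a $d\times d^2$ matrix, and $d$ products of $d\times d$ matrices. All $\ell$ rounds thus cost $\Oh(d^{\omega+1}\log d)=\Oh(d^4)$. The operations $\star$ cost $\Oh(md^4)$. \done

Forming $U_0$ directly from the slices would cost $md^5$ by ordinary multiplication. We therefore shorten the list first. Let $C_1,\dots,C_{md^2}$ be the slices of $N_1,\dots,N_m$, and put $r=40d$. For each $i$, independently choose uniform indices $h(i)\in\{1,\dots,r\}$ and $h'(i)\in\{r+1,\dots,2r\}$, and random scalars $c_i,c_i'$. Define
\begin{equation}\label{bucket}
B_b=\sum_{h(i)=b}c_iC_i+\sum_{h'(i)=b}c_i'C_i\quad(1\leq b\leq2r),\qquad L'=\spa\{B_1,\dots,B_{2r}\}.
\end{equation}
Each slice is used twice, so this takes time $\Oh(md^4)$. Clearly $L'\subseteq L$.

\begin{lem}\label{hash}
Fix a composition factor $S$ of $\hs_R$. With probability at least $0.97$, all of the following hold:

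(a) $\A_{L'}\,\supp(\rho_0)=\hs_R$;

(b) $\A_{L'}$ induces all linear maps on $S$;

(c) $L'\hs_{URR}=\hs_{URR}$.
\end{lem}
\textit{Proof:} We first find at most $4d$ slices whose span has these properties. For (a), keep adding a slice that enlarges the invariant subspace generated by $\supp(\rho_0)$; fewer than $d$ are needed. For (b), the theorems of Burnside and of Blumenthal and First show that fewer than $2d$ suffice. For (c), equation~(\ref{urr}) shows that $d$ suffice.

Regard each chosen slice $C_i$ as an edge between $h(i)$ and $h'(i)$ in a bipartite multigraph. A cycle of length $2j$ gives a sequence of $2j$ distinct edges in which cyclically consecutive edges agree alternately under $h$ and under $h'$. A given sequence does so with probability $r^{-2j}$. A cycle therefore exists with probability at most $\sum_{j\geq1}(4d/r)^{2j}=1/99$.

Fix $h,h'$ for which the graph is a forest. Root each tree, and assign each edge to its endpoint farther from the root. This assignment is injective. Give each chosen slice the coefficient $1$ at its assigned endpoint, and set all other coefficients in~(\ref{bucket}) to $0$. Every chosen slice is then one of the $B_b$, so (a), (b) and (c) hold for these coefficients.

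For these coefficients we can therefore select three bases:
\begin{itemize}
\item a basis of $\hs_R$, each member being a product of fewer than $d$ of the $B_b$ applied to a column of $\rho_0$;
\item a basis of the linear maps on $S$, each member being induced by a product of fewer than $d^2$ of the $B_b$;
\item a basis of $\hs_{URR}$, each member having the form $B_by$ with $y\in\hs_{URR}$.
\end{itemize}
For arbitrary coefficients, the same expressions lie in the same three spaces, because $B_b\in L$. Their determinants with respect to fixed bases are nonzero polynomials in the $c_i,c_i'$, of degrees at most $d^2$, $d^4$ and $d$. If none vanishes, then (a), (b) and (c) hold. The probability of failure is at most $1/99+3d^4/D<0.03$. \done

\begin{thm}\label{reach}
Orthonormal bases of $\hs_R$ and $\hs_{URR}$ can be computed in time $\Oh(md^4)$ with error probability at most $1/10$. If the matrix of $\frac1m\sum_k\F_k$ is given, time $\Oh(d^4)$ suffices.
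\end{thm}
\textit{Proof:} Form~(\ref{bucket}) and run Algorithm 1 on $(L';L')$. The lists have length $\Oh(d)$, so the run costs $\Oh(d^4)$. If (a) and (c) hold, the chain starts with $\hs_R$, and its last term satisfies
$$\hs_{URR}=(L')^d\hs_{URR}\subseteq(L')^d\hs_R\subseteq L^d\hs_R=\hs_{URR}.$$
Apply the Gram--Schmidt procedure to the columns of $Y_0$ and of $Y_d$. The error probability is at most $0.03+0.045$. For the last claim, the $d^2$ slices of the average already span $L$. \done

\section{Termination}\label{Ter}

We first determine when a chain reaches zero.

\begin{lem}\label{factor}
For any system, $X_{md}=0$ if and only if every composition factor of $X_0$ under $\A_V$ is annihilated by at least one $V_k$.
\end{lem}
\textit{Proof:} For the ``if'' part, take a composition series $0=R_0\subset\cdots\subset R_q=X_0$, where $q\leq d$. Suppose $X_{jm}\subseteq R_i$ with $j<d$ and $i\geq1$. Choose $k$ with $V_kR_i\subseteq R_{i-1}$. Then $X_{(j+1)m}\subseteq X_{jm+k}\subseteq R_{i-1}$. Hence $X_{md}=0$.

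For the ``only if'' part, suppose $S=R'/R''$ is a composition factor with $V_kS\neq0$ for all $k$. Irreducibility gives $\A_VV_kS=S$ for all $k$. If $X_{t-1}\cap R'$ maps onto $S$, then so does
$$\A_VV_{k(t)}(X_{t-1}\cap R')\subseteq X_t\cap R'.$$
By induction, $X_{md}\cap R'$ maps onto $S$, and so $X_{md}\neq0$. \done

\begin{thm}\label{char}
The following are equivalent:

(1) $\mathcal{P}$ with initial state $\rho_0$ terminates fairly;

(2) every composition factor of $\hs_R$ is annihilated by at least one $L_k$;

(3) the chain of $(L;L_1,\dots,L_m)$ satisfies $X_{md}=0$.
\end{thm}
\textit{Proof:} Lemma~\ref{factor} shows that (2) and (3) are equivalent.

Assume (3), and let $s$ be fair. Let $t(n)\leq md$ be the largest $t$ such that $k(1)\cdots k(t)$ is a subsequence of $s[n]$. We claim that $\supp(\F_{s[n]}(\rho_0))\subseteq X_{t(n)}$. This holds for $n=0$. If $t(n+1)=t(n)$, the claim is preserved because $X_{t(n)}$ is invariant. Otherwise $t(n+1)=t(n)+1$ and $s_{n+1}=k(t(n)+1)$, and it is preserved by the definition of the chain. By fairness, $t(n)=md$ for large $n$. This proves (1).

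Now suppose (2) fails, and let $S$ be a composition factor with $L_kS\neq0$ for all $k$. For nonzero $v\in S$ we have $\A v=S$, hence $L_k\A v\neq0$. So some product of Kraus operators of the $\F_j$, of which the last one applied belongs to $\F_k$, does not annihilate $v$. Repeat this step for $k=1,\dots,m,1,\dots,m,\dots$. We obtain a fair path $s$ and Kraus operators $E_n$ of $\F_{s_n}$ such that every product $E_n\cdots E_1$ is nonzero on $S$, and thus on $\hs_R$.

The spaces $\hs_R\cap\ker(E_n\cdots E_1)$ form an increasing sequence of proper subspaces of $\hs_R$. Their union is therefore a proper subspace too. By the definition of $\hs_R$, some finite path $f$ has a vector of $\supp(\F_f(\rho_0))$ outside this union. Lemma~\ref{basic}(1) gives $\F_{s[n]}(\F_f(\rho_0))\neq0$ for all $n$. The path $fs$ is fair, so (1) fails. \done

In the running example, $\hs_R=\hs$ has the composition factors $\spa\{\ket1\}$ and $\hs/\spa\{\ket1\}$, and $L_2$ annihilates both. The chain is $\hs,\hs,\spa\{\ket1\},0,0$.

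Condition (2) only asks whether $L_k$ is zero on a factor. One random element of $L_k$ can detect this, which leads to our main algorithm.

\begin{algorithm}
\caption{Deciding fair termination in linear time}
\Input{$\rho_0$ and $N_1,\dots,N_m$}
\Output{Whether the program terminates fairly}
form $B_1,\dots,B_{2r}$ by~(\ref{bucket})\;
\For{$k=1:m$}{$Q_k\leftarrow$ a random combination of the slices of $N_k$\;}
$V\leftarrow\spa\{B_1,\dots,B_{2r},Q_1,\dots,Q_m\}$\;
run Algorithm 1 on $(V;\mathbb{C}Q_1,\dots,\mathbb{C}Q_m)$, using these spanning lists\;
\Return ``yes'' if $Y_{md}=0$, and ``no'' otherwise
\end{algorithm}

\begin{thm}\label{main}
Algorithm 2 runs in time $\Oh(md^4)$. If the program terminates fairly, it always answers ``yes''. Otherwise it answers ``no'' with probability at least $0.92$.
\end{thm}
\textit{Proof:} We have $V\subseteq L$ and $Q_k\in L_k$. So $\col(Y_{md})$ is always contained in the last term of the chain of $(L;L_1,\dots,L_m)$. If the program terminates fairly, that term is zero by Theorem~\ref{char}.

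Otherwise, fix a composition factor $S$ of $\hs_R$ with $L_kS\neq0$ for all $k$. Each $Q_k$ annihilates $S$ with probability at most $1/D$. Suppose none does, and that (a) and (b) of Lemma~\ref{hash} hold. Since $L'\subseteq V\subseteq L$, the chain of the new system starts with $\hs_R$, and $S$ is a composition factor of $\hs_R$ under $\A_V$. By Lemma~\ref{factor}, this chain does not reach zero. Theorem~\ref{chain} then applies, and the total probability of error is at most $m/D+0.03+0.045\leq0.08$.

The $B_b$ and $Q_k$ cost $\Oh(md^4)$. The frames $T_k$ cost $\Oh(md^3)$ in total, and $U_0$ costs $\Oh((m+d)d^3)$. The rest costs $\Oh(md^4)$ by Theorem~\ref{chain}. \done

The algorithm performs no division, so its speed does not depend on unit-cost operations with long numbers.

\begin{cor}\label{bit}
Suppose the real and imaginary parts of the input entries are fractions of $\beta$-bit integers. Then fair termination can be decided, with error probability at most $1/10$, in $md^4\beta\,(\log(2md\beta))^{\Oh(1)}$ bit operations.
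\end{cor}
\textit{Proof:} Fix the random choices. Each entry of $Y_{md}$ is an integer polynomial in the input entries, formed by $\Oh(\log d)$ rounds of doubling and $\Oh(md)$ operations $\star$. Its degree is $\Oh(md^2)$, and the absolute values of its coefficients sum to $2^{(2md)^{\Oh(1)}}$. Let $\Delta$ be the product of all denominators. Multiplying the entry by a suitable power of $\Delta$ gives a Gaussian integer with $(2md\beta)^{\Oh(1)}$ bits. A random prime $p$ with $\Oh(\log(2md\beta))$ bits divides neither $\Delta$ nor a given nonzero Gaussian integer of this size, with probability at least $0.99$. Run Algorithm 2 in $\mathbb{Z}[i]/(p)$, answering ``yes'' if $p$ divides a denominator. \done

Errors can be excluded altogether, because a computed chain can be checked.

\begin{thm}\label{zero}
Fair termination can be decided, and $\hs_R$ and $\hs_{URR}$ computed, by an algorithm that never errs and has expected running time $\Oh(m\mu(d))$.
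\end{thm}
\textit{Proof:} Run Algorithm 1 on $(L;L_1,\dots,L_m)$, with the slices as spanning lists. The initial frames now cost $\Oh(m\mu(d))$. Put $X_t'=\col(Y_t)$ and test, for all $k$ and $t$:
\begin{itemize}
\item[(i)] $\supp(\rho_0)\subseteq X_0'$ and $X_t'\subseteq X_{t-1}'$;
\item[(ii)] $L_kX_t'\subseteq X_t'$ and $L_{k(t)}X_{t-1}'\subseteq X_t'$.
\end{itemize}
Start again if a test fails. The true chain passes, so the expected number of trials is constant. If all tests pass, induction gives $X_t\subseteq X_t'$. The reverse inclusion always holds, so $X_t'=X_t$.

Test (i) costs $\Oh(md^4)$. Once it is passed, there are at most $d+1$ different spaces $X_t'$. For each $k$, we apply $\F_k$ to the orthogonal projections onto all of them at once, in time $\Oh(\mu(d))$. By Lemma~\ref{basic}(1), test (ii) then consists of $\Oh(md)$ inclusions between known subspaces, each costing $\Oh(d^3)$.

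Theorem~\ref{char} now decides termination, and $X_0=\hs_R$. For $\hs_{URR}$, use the system $(L;L)$ and the matrix $\sum_kN_k$. \done

Finally we give a deterministic algorithm. It tests condition (2) of Theorem~\ref{char} on all composition factors at once, without finding any of them.

\begin{algorithm}
\caption{Deciding fair termination deterministically}
\Input{$\rho_0$ and $N_1,\dots,N_m$}
\Output{Whether the program terminates fairly}
$N\leftarrow\sum_kN_k$; \ $e\leftarrow\lceil\log_2d^2\rceil$\;
$G\leftarrow\prod_{j=0}^{e-1}(I+N^{2^j})$, the matrix of $\G=\sum_{n<2^e}(\sum_k\F_k)^n$\;
select a basis of $\A$ among the slices of $G$\;
find a basis of the radical $J$ from the trace form\;
$\mathcal{J}\leftarrow$ the completely positive map with this basis as Kraus operators\;
$R_j\leftarrow\supp(\mathcal{J}^j(\G(\rho_0)))$ for $0\leq j\leq d$\;
$\Pi_j\leftarrow$ the orthogonal projection onto $R_j\cap R_{j+1}^\perp$ for $0\leq j<d$\;
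\For{$k=1:m$}{$\sigma_k\leftarrow\sum_{j<d}\Pi_j\,\G(\F_k(\Pi_j))\,\Pi_j$\;}
\Return ``yes'' if $\bigcap_k\supp(\sigma_k)=0$, and ``no'' otherwise
\end{algorithm}

\begin{thm}\label{det}
Algorithm 3 decides fair termination in time $\Oh(d^{2\omega}\log d+m\mu(d))$.
\end{thm}
\textit{Proof:} Since $\dim\A\leq d^2$, products of fewer than $d^2$ elements of $L$ span $\A$. Lemma~\ref{basic} gives $L(\G)=\A$ and $R_j=J^j\hs_R$. Thus $R_0=\hs_R$ and $R_d=0$, and each $S_j=R_j/R_{j+1}$ is a direct sum of irreducible modules. Fix such decompositions. Up to isomorphism, their summands are exactly the composition factors of $\hs_R$.

Identify $S_j$ with the range of $\Pi_j$, so that $\Pi_j$ acts on $R_j$ as the quotient map. By Lemma~\ref{basic}(1),
$$\supp(\sigma_k)=\bigoplus_j\A L_kS_j.$$
For an irreducible summand $S$, the space $\A L_kS$ is $0$ if $L_k$ annihilates $S$, and is $S$ otherwise. So $\bigcap_k\supp(\sigma_k)$ is the sum of the summands that no $L_k$ annihilates. Correctness follows from Theorem~\ref{char}.

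The matrix $N$ costs $\Oh(md^4)$, and $G$ costs $\Oh(d^{2\omega}\log d)$. The basis of $\A$, the matrix of the trace form, its kernel and the Choi matrix of $\mathcal{J}$ require a constant number of products and eliminations of size at most $d^2$. All the matrices $\mathcal{J}^j(\G(\rho_0))$ are obtained in $\Oh(\log d)$ products of that size, by applying $\mathcal{J}^{2^i}$ to the first $2^i$ of them for $i=0,1,\dots$. The projections cost $\Oh(d^4)$. Each $\sigma_k$ costs $2\mu(d)+\Oh(d^4)$, and the intersection costs $\Oh(md^3)$. \done

\section{A Lower Bound}\label{Low}

The input matrices are constrained by complete positivity and trace preservation, so it is not evident that an algorithm must read a constant fraction of them. We prove this by a block sensitivity argument~\cite{Ni91} that stays within valid programs.

\begin{thm}\label{low}
Let $m\geq1$ and $d\geq4$. Any randomized algorithm that decides fair termination, or computes $\hs_R$ or $\hs_{URR}$, with error probability at most $1/3$ reads $\Omega(md^4)$ entries in expectation on some input.
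\end{thm}
\textit{Proof:} Split the computational basis to write $\hs=\hs_1\oplus\hs_2$, with dimensions $p=\lfloor d/2\rfloor$ and $q=d-p$ and projections $P_1,P_2$. Let $\ket u\in\hs_1$ and $\ket w\in\hs_2$ be the uniform superpositions of the basis vectors. For channels $\Lambda_1,\dots,\Lambda_m$ from $\hs_1$ to $\hs_2$, define a program by
$$\rho_0=\op uu,\qquad M_1=P_1+\op ww,\qquad M_0=I-M_1,$$
$$\E_k(\rho)=\Lambda_k(P_1\rho P_1)+P_2\rho P_2.$$
Then $\F_k(\rho)=\Lambda_k(P_1\rho P_1)+\langle w|\rho|w\rangle\op ww$.

We specify $\Lambda_k$ by its Choi matrix $\Gamma_k=\sum_{j,j'}\Lambda_k(\op{j}{j'})\otimes\op{j}{j'}$ on $\hs_2\otimes\hs_1$. This can be any positive semidefinite matrix whose partial trace over $\hs_2$ is $P_1$. With $\ket x=\ket w\ket u$, we have $\langle w|\F_k(\rho_0)|w\rangle=\langle x|\Gamma_k|x\rangle$.

In the \emph{base program}, every $\Gamma_k$ equals
$$\Gamma=\frac1qP_2\otimes(P_1-\op uu)+\frac1{q-1}(P_2-\op ww)\otimes\op uu.$$
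This matrix has the required partial trace. Its kernel is spanned by $\ket x$, and its other eigenvalues are at least $1/q$. After one step the state is supported in $\hs_2\cap\ket w^\perp$, so after two steps it is zero. The base program terminates fairly, and $\ket w$ lies in neither $\hs_R$ nor $\hs_{URR}$.

Now take one process $k$ and two basis vectors $\ket i\ket j$ and $\ket{i'}\ket{j'}$ of $\hs_2\otimes\hs_1$ with $i\neq i'$. Replace $\Gamma_k$ by $\Gamma+\varepsilon\Theta$, where
$$\Theta=\op{ij}{i'j'}+\op{i'j'}{ij},\qquad\varepsilon=d^{-3}.$$
The partial trace is unchanged because $i\neq i'$. We have $\|\Theta\|=1$ and $\langle x|\Theta|x\rangle=2/(pq)$. For a nonzero $y=\tau x+z$ with $z\perp x$,
\begin{align*}
\langle y|\Gamma+\varepsilon\Theta|y\rangle
&\geq\frac{\|z\|^2}q+\varepsilon\Big(\frac{2|\tau|^2}{pq}-2|\tau|\|z\|-\|z\|^2\Big)\\
&\geq\frac{\varepsilon|\tau|^2}{pq}+\Big(\frac1q-\varepsilon(pq+1)\Big)\|z\|^2>0.
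\end{align*}
So the modified program is valid, and $\langle w|\F_k(\rho_0)|w\rangle>0$. Along any path beginning with $k$, the state from the second step onwards is a fixed positive multiple of $\op ww$. This program does not terminate fairly, and $\ket w\in\hs_{URR}\subseteq\hs_R$.

Each modification changes exactly two input entries, both in $N_k$. There are $mp^2q(q-1)/2$ modifications, and they change pairwise disjoint pairs of entries. With the same random choices, an algorithm behaves identically on the base program and on a modified one until it reads a changed entry. The correct answers differ, so on the base program it must read from each pair with probability at least $1/3$. Its expected number of reads is at least $mp^2q(q-1)/6=\Omega(md^4)$. \done

\section{Conclusion}\label{Con}

In the input model of~\cite{YY12}, fair termination, the reachable space and the uniformly repeatedly reachable space all have randomized complexity $\Theta(md^4)$. A factor $d^{o(1)}$ suffices to remove all error. Fair termination can also be decided deterministically in polynomial time, and that algorithm is optimal up to a factor $d^{o(1)}$ when $m\geq\sqrt d$.

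We have not obtained a deterministic almost linear bound for smaller $m$. The obstacle is the term $d^{2\omega}\log d$ in Theorem~\ref{det}, which arises already in computing the reachable space of one process. Our results concern termination with certainty, as defined in~\cite{YY12}; they do not address termination with probability one in the limit.

\end{document}
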